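# The pseudo generators of Langevin dynamics from the continuity equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bittracher, Koltai and Junge showed that the first three time derivatives at $t=0$ of the spatial transfer operator of Langevin dynamics are $0$, $G$ and $-\gamma G$, where $G$ is the Smoluchowski generator. They deduced error estimates for two reconstructions of that operator. Their proof expands the first three powers of the Fokker–Planck operator, the third with computer algebra. We obtain all three identities at once from the continuity equation and parity in the momentum, and the error estimates follow from Taylor's formula. On $\mathbb R^d$, the original estimates are printed under weaker hypotheses than their proofs use. We prove that the third-order estimate nevertheless holds as printed, show that the fourth-order estimate does not, and find the exact range of each.

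## 1. The theorem

Let $Q=\mathbb T^d$ or $\mathbb R^d$, and let $\beta,\gamma>0$. Let $V\in C^2(Q)$, with $e^{-\beta V}$ integrable and $|\nabla^2V|\le M$ in operator norm. The last condition is the global Lipschitz assumption of [1]. The Langevin dynamics

$$
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma/\beta}\,dW_t
$$

has invariant probability measure $\mu=\nu\otimes N(0,\beta^{-1}I)$, where $d\nu\propto e^{-\beta V}dq$.

Norms and inner products are those of $L^2(\mu)$. We regard $L^2(\nu)$ as the subspace of functions independent of $p$. The orthogonal projection $\Pi$ onto it is the Gaussian average over $p$.

Let $P^tf(q,p)=\mathbb E_{q,p}f(q_t,p_t)$, and let $L$ be the generator of $P^t$ in $L^2(\mu)$. Densities relative to $\mu$ evolve by $(P^t)^*$, so the *spatial transfer operator* of [1] is

$$
S^tu=\Pi(P^t)^*u,\qquad u\in L^2(\nu).
$$

Its $n$-th *pseudo generator* is $G_nu=\partial_t^nS^tu|_{t=0}$, defined whenever this right derivative exists in $L^2(\nu)$. The Smoluchowski generator and the two reconstructions are

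$$
G=\beta^{-1}\Delta-\nabla V\cdot\nabla,\qquad
R^t=I+\Big(\frac{t^2}{2}-\frac{\gamma t^3}{6}\Big)G,\qquad
E^t=e^{t^2G/2}.
$$

**Theorem 1.**

**(a)** On their respective domains,
$$
G_1=0,\qquad G_2=G,\qquad G_3=-\gamma G.
$$

**(b)** If $K\ge0$ and $u\in L^2(\nu)\cap D(L^{K+1})$, then for all $t\ge0$,
$$
\Big\|S^tu-\sum_{n=0}^K\frac{t^n}{n!}G_nu\Big\|\le\frac{t^{K+1}}{(K+1)!}\|L^{K+1}u\|.
$$
For $K=3$ this reads $\|S^tu-R^tu\|\le\frac{t^4}{24}\|L^4u\|$.

**(c)** If $u\in D(G)$ and $Mt^2\le1$, then
$$
\|S^tu-E^tu\|\le t^3\Big(\frac\gamma6\|Gu\|+\frac{M}{\sqrt{12\beta}}\|\nabla u\|\Big).
$$

### Relation to the original statements

We use the numbering of the arXiv version of [1]. The estimates there are stated on the spaces
$$
\mathcal W_K=\{u\in C^{2K}(Q):G_nu\in L^2(\nu)\text{ for }0\le n\le K\},
$$
for sufficiently differentiable $V$.

- Part (a) is [1, Proposition 4.4].
- Part (b) is [1, Theorem 4.6 and Corollary 4.7]. The proofs there use that the classical expressions $L^ju$, $j\le K+1$, are square integrable. This implies our hypothesis, by (F2) below.
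- The printed hypotheses for (b) are $u\in\mathcal W_K$ for the theorem and $u\in\mathcal W_2$ for the corollary. On the torus, for $K\ge1$, these also imply ours. On $\mathbb R^d$ the printed statements are false, as Section 5 shows, so a stronger hypothesis is unavoidable.
- Part (c) contains [1, Corollary 4.11] as printed, since $\mathcal W_2\subset D(G)$.

### Previous proofs

Appendix A of [1] proves (a) by applying the Fokker–Planck operator three times to $u$ times the canonical density. The third application is simplified with a computer algebra system to seven terms, which are then integrated in $p$. The theory is developed further in [2, 3].

The cases $n=1,2$ have short known proofs. They are basic identities of $L^2$-hypocoercivity [4]. In weak form they say that Langevin dynamics is a second-order lift of Smoluchowski dynamics, in the sense of Eberle and Lörler [5], who also use the momentum flip. These two identities do not involve the friction. For $G_3$ I know of no published derivation shorter than that of [1], although I have not checked [2] and [3] in full.

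### What is new

1. **A shorter proof (Section 3).** One line of computation gives all three identities. We never expand $L^3u$, and the only Gaussian moment we evaluate is the covariance of $p$. The explicit time derivatives of $E^t$ used in [1] are also unnecessary. This section alone recovers the identities and both error estimates on the torus. On $\mathbb R^d$ it recovers them under the hypotheses that the original proofs use.
2. **A proof of (c) on all of $D(G)$ (Section 4).** The original proof uses $L^3u\in L^2$ and $G^3u\in L^2$, so it does not cover its printed hypothesis.
3. **The exact range of both estimates (Section 5).** This section is not needed for Theorem 1.

## 2. Three standard facts

As a differential expression,
$$
L=A+\gamma O,\qquad A=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad O=\beta^{-1}\Delta_p-p\cdot\nabla_p.
$$

**(F1) Momentum reversal** [6, §2.2]. $P^t$ is a strongly continuous contraction semigroup on $L^2(\mu)$, and
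$$
(P^t)^*=\Theta P^t\Theta,\qquad\text{where }\Theta f(q,p)=f(q,-p).
$$
This is the Fokker–Planck equation written for densities relative to $\mu$. Indeed, $A$ is antisymmetric and changes sign under $\Theta$, while $O$ is symmetric and commutes with $\Theta$.

**(F2) Itô's formula.** Let $f$ be a polynomial in $p$ with coefficients in $C^1(Q)$. If $f$ and $(A+\gamma O)f$ lie in $L^2(\mu)$, then $f\in D(L)$ and $Lf=(A+\gamma O)f$.

One derivative in $q$ suffices because $q_t$ is $C^1$ in time. The stochastic integral is a martingale because $\nabla_pf\in L^2(\mu)$: the operator $\nabla_p$ is bounded on each finite-dimensional space of polynomials.

By iteration, if $V\in C^{n-1}$ and $u\in C^n(Q)$, then $u\in D(L^n)$ whenever the classical expressions $L^ju$, $j\le n$, lie in $L^2(\mu)$. This integrability is automatic on the torus and for compactly supported $u$. In particular, $C_c^\infty(Q)\subset D(L^3)$.

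**(F3) The Smoluchowski generator** [7; 8, §3.2]. $G$ is essentially self-adjoint on $C_c^\infty(Q)$. Thus $u\in D(G)$ exactly when $u$ and the distribution $Gu$ lie in $L^2(\nu)$. Its form domain is $D(|G|^{1/2})=H^1(\nu)$, in which $C_c^\infty(Q)$ is dense, and
$$
\langle\varphi,Gu\rangle=-\beta^{-1}\langle\nabla\varphi,\nabla u\rangle
\qquad(\varphi\in H^1(\nu),\ u\in D(G)).
$$

Since $\Pi\Theta=\Theta\Pi=\Pi$, fact (F1) gives
$$
S^tu=\Pi P^tu,\qquad (S^t)^*=S^t.\tag{1}
$$
For $\varphi\in C_c^\infty(Q)$ it also gives $L^*\varphi=\Theta L\varphi=-p\cdot\nabla\varphi$. This is the **continuity equation**
$$
\langle\varphi,Lf\rangle=-\langle p\cdot\nabla\varphi,f\rangle\qquad(f\in D(L)).\tag{2}
$$

## 3. The short proof

**Taylor's formula.** Let $u\in L^2(\nu)\cap D(L^n)$. By (1), $S^tu$ is $C^n$ in $t$, with $n$-th derivative $\Pi P^tL^nu$. Hence $G_nu=\Pi L^nu$. If $u\in D(L^{K+1})$, then
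$$
S^tu-\sum_{n=0}^K\frac{t^n}{n!}G_nu=\int_0^t\frac{(t-s)^K}{K!}\,\Pi P^sL^{K+1}u\,ds.\tag{3}
$$
Since $\Pi$ and $P^s$ are contractions, the inequality in (b) follows.

**Parity.** The right side of (2) sees only the part of $f$ that is odd in $p$. For $u\in C_c^\infty(Q)$,
$$
Lu=p\cdot\nabla u,\qquad L^2u=A(p\cdot\nabla u)-\gamma\,p\cdot\nabla u.
$$
The term $A(p\cdot\nabla u)$ is even, because $A$ reverses parity in $p$. So for $n=1,2,3$, the odd part of $L^{n-1}u$ is $c_n\,p\cdot\nabla u$, where
$$
(c_1,c_2,c_3)=(0,1,-\gamma).
$$
By (2), for every $\varphi\in C_c^\infty(Q)$,
$$
\boxed{\ \langle\varphi,G_nu\rangle
=-c_n\langle p\cdot\nabla\varphi,\,p\cdot\nabla u\rangle
=-\frac{c_n}{\beta}\langle\nabla\varphi,\nabla u\rangle
=c_n\langle\varphi,Gu\rangle.\ }
$$
Thus $G_n=c_nG$ on $C_c^\infty(Q)$.

**The full domains.** Let $u\in L^2(\nu)$ be any function for which $G_nu$ exists, where $1\le n\le3$. Differentiating $\langle S^tu,\varphi\rangle=\langle u,S^t\varphi\rangle$ gives
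$$
\langle G_nu,\varphi\rangle=c_n\langle u,G\varphi\rangle\qquad(\varphi\in C_c^\infty(Q)).
$$
For $n=1$ this says $G_1u=0$. For $n=2,3$ it says, by (F3), that $u\in D(G)$ and $G_nu=c_nGu$. This proves (a), and with it the last sentence of (b). ∎

**The exponential reconstruction for regular $u$.** Let $u\in D(L^3)\cap D(G^2)$. Both $S^tu$ and $E^tu$ begin with $u+\frac{t^2}2Gu$. Part (b) with $K=2$ and Taylor's formula for $e^{sG}$ therefore give
$$
\|S^tu-E^tu\|\le\frac{t^3}{6}\|L^3u\|+\frac{t^4}{8}\|G^2u\|.\tag{4}
$$
On the torus with $V\in C^3$, this covers every $u\in\mathcal W_2=C^4$.

The operators $\Pi$, $P^s$ and $e^{sG}$ contract every $L^r$. So (b) and (4) also hold with $L^r$ norms on both sides, for $1\le r\le\infty$.

## 4. The third-order estimate on all of $D(G)$

Put
$$
k(t)=\frac{1-e^{-\gamma t}}{\gamma},\qquad \tau(t)=\int_0^tk(s)\,ds,
$$
so that
$$
\frac{t^2}2-\frac{\gamma t^3}6\le\tau(t)\le\frac{t^2}2.\tag{5}
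$$
The quantity $2\tau(t)/\beta$ is the classical Ornstein–Fürth mean square displacement of one coordinate of a free particle [9].

For a free particle, changing the initial momentum by $h$ has the same effect on $q_t$ as changing the initial position by $k(t)h$. This is a damped form of the Galilean invariance familiar from kinetic theory. With a potential it remains true up to a small error, which turns (2) into an approximate Smoluchowski equation.

**Proposition 2.** If $u\in H^1(\nu)$ and $M\tau(t)\le\frac12$, then
$$
\|S^tu-e^{\tau(t)G}u\|^2\le\frac{2M^2}{3\beta}\,\tau(t)^3\,\|\nabla u\|^2.
$$

*Proof.* By density, assume $u\in C_c^\infty(Q)$. Fix $t>0$ with $M\tau(t)\le\frac12$. Integrating the Langevin equation, lifted to $\mathbb R^d$ if $Q$ is the torus, gives
$$
q_s=q+k(s)p-\int_0^sk(s-\sigma)\nabla V(q_\sigma)\,d\sigma+\xi_s,
$$
where the noise term $\xi_s$ does not depend on $(q,p)$. For each noise path, $q_s$ is $C^1$ in $(q,p)$, by differentiable dependence for ordinary differential equations. Its derivatives solve equations of the form
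$$
Y_s=B_s-\int_0^sk(s-\sigma)\nabla^2V(q_\sigma)Y_\sigma\,d\sigma.\tag{6}
$$
On $[0,t]$ the integral is bounded by $M\tau(t)\sup|Y|\le\frac12\sup|Y|$. Hence $\sup|Y|\le2\sup|B|$. In particular, $P^tu$ is $C^1$ with bounded gradient.

The matrix $Z_s=k(t)^{-1}\partial_pq_s-\partial_qq_s$ solves (6) with $B_s=(k(s)/k(t)-1)I$. Here $|B_s|\le1$ and $B_t=0$, so
$$
\sup_{s\le t}|Z_s|\le2,\qquad |Z_t|\le2M\tau(t).
$$
By the chain rule,
$$
\Pi\nabla_pP^tu=k(t)\,(\nabla S^tu+r_t),\qquad
r_t:=\Pi\,\mathbb E_{q,p}\big[Z_t^{\mathsf T}\nabla u(q_t)\big].\tag{7}
$$
Jensen's inequality and the invariance of $\mu$ give $\|r_t\|\le2M\tau(t)\|\nabla u\|$.

Apply (2) to $f=P^tu$, and integrate by parts in the Gaussian variable $p$:
$$
\langle\varphi,\partial_tS^tu\rangle
=-\frac1\beta\langle\nabla\varphi,\nabla_pP^tu\rangle
=-\frac{k(t)}\beta\langle\nabla\varphi,\nabla S^tu+r_t\rangle.
$$
This extends to $\varphi\in H^1(\nu)$ by density. The function $e^{\tau(t)G}u$ satisfies the same equation without $r_t$.

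The difference $e_t=S^tu-e^{\tau(t)G}u$ is $C^1$ in $t$ with values in $L^2(\nu)$, and each $e_t$ lies in $H^1(\nu)$. Subtract the two equations and take $\varphi=e_t$:
$$
\frac d{dt}\|e_t\|^2=-\frac{2k(t)}\beta\Big(\|\nabla e_t\|^2+\langle\nabla e_t,r_t\rangle\Big).\tag{8}
$$
By completing the square, the right side is at most
$$
\frac{k(t)}{2\beta}\|r_t\|^2\le\frac{2M^2}\beta\,\tau(t)^2\tau'(t)\,\|\nabla u\|^2.
$$
Integrating from $e_0=0$ proves the proposition. ∎

*Proof of Theorem 1(c).* By (5) and Proposition 2,
$$
\|S^tu-e^{\tau(t)G}u\|\le\frac{Mt^3}{\sqrt{12\beta}}\|\nabla u\|.
$$
Also by (5),
$$
\|e^{\tau(t)G}u-E^tu\|\le\Big(\frac{t^2}2-\tau(t)\Big)\|Gu\|\le\frac{\gamma t^3}6\|Gu\|.
$$
Add the two bounds. ∎

Theorem 1 is now proved.

## 5. The exact range of the estimates

All asymptotics below are for $t\downarrow0$.

**Proposition 3.**

**(i)** For $u\in L^2(\nu)$, we have $\|S^tu-E^tu\|=O(t^3)$ if and only if $u\in D(G)$.

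**(ii)** Suppose also that $V\in C^3$ has bounded third derivatives, as it does under [1, Assumption 5.1]. Then there is a constant $C$ such that, for $u\in D(G)$ and $M\tau(t)\le\frac12$,
$$
\|S^tu-e^{\tau(t)G}u\|\le C\tau(t)^2\big(\|u\|+\|Gu\|\big).\tag{9}
$$
Moreover, for $u\in D(G)$, we have $\|S^tu-R^tu\|=O(t^4)$ if and only if $u\in D(G^2)$.

*Proof of (i).* Sufficiency is Theorem 1(c).

For necessity, let $\varphi\in C_c^\infty(Q)$. Section 3 gives $S^t\varphi=R^t\varphi+o(t^3)$. Since $G\varphi\in H^1(\nu)$, we have $\varphi\in D(|G|^{3/2})$. The function $(e^{-x}-1+x)/x^{3/2}$ is bounded on $(0,\infty)$ and tends to $0$ at $0$. The spectral theorem and dominated convergence therefore give $E^t\varphi=\varphi+\frac{t^2}2G\varphi+o(t^3)$. Hence
$$
t^{-3}(S^t-E^t)\varphi\to-\tfrac\gamma6G\varphi.
$$
Suppose $\|(S^t-E^t)u\|\le Ct^3$ for small $t$. Self-adjointness then gives $\frac\gamma6|\langle u,G\varphi\rangle|\le C\|\varphi\|$ for all such $\varphi$. So $u\in D(G)$ by (F3).

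*Proof of (ii).* Since $C_c^\infty(Q)$ is a core for $G$, it suffices to prove (9) for $u\in C_c^\infty(Q)$. We keep the notation of Section 4.

The derivative $\partial_{q_j}Z_s$ solves (6) with
$$
B_s=-\int_0^sk(s-\sigma)\,\nabla^3V(q_\sigma)[\partial_{q_j}q_\sigma]\,Z_\sigma\,d\sigma.
$$
Since $|\partial_qq_\sigma|\le2$ and $|Z_\sigma|\le2$, we get $|\partial_qZ_t|\le C\tau(t)$. Differentiating the formula for $r_t$ in (7) yields
$$
\|r_t\|_{H^1(\nu)}\le C\tau(t)\big(\|\nabla u\|+\|\nabla^2u\|\big).\tag{10}
$$

In $L^2(\nu)$ we have $\partial_i^*=-\partial_i+\beta\partial_iV$, so $\partial_j\partial_i^*=\partial_i^*\partial_j+\beta\partial_{ij}V$. This gives the Bochner identity for vector fields $\rho\in C_c^\infty(Q;\mathbb R^d)$:
$$
\Big\|\sum_i\partial_i^*\rho_i\Big\|^2=\sum_{i,j}\langle\partial_j\rho_i,\partial_i\rho_j\rangle+\beta\langle\rho,(\nabla^2V)\rho\rangle.
$$
We use it twice. Taking $\rho=\nabla u$ gives
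$$
\|\nabla^2u\|^2\le\beta^2\|Gu\|^2+\beta M\|\nabla u\|^2,
\qquad\text{where }\|\nabla u\|^2\le\beta\|u\|\|Gu\|.
$$
Approximating $r_t$ in $H^1(\nu)$ by compactly supported fields gives
$$
|\langle\nabla e_t,r_t\rangle|\le C\|e_t\|\,\|r_t\|_{H^1(\nu)}.
$$
Inserting these bounds and (10) into (8), we obtain
$$
\frac d{dt}\|e_t\|^2\le C\tau(t)\tau'(t)\big(\|u\|+\|Gu\|\big)\|e_t\|.
$$
This integrates to (9).

Finally, let $u\in D(G)$. Then $R^tu=u+\tau(t)Gu+O(t^4)$, and $\tau(t)\sim t^2/2$. By (9), the estimate $\|S^tu-R^tu\|=O(t^4)$ is equivalent to
$$
\|e^{sG}u-u-sGu\|=O(s^2)\qquad(s\downarrow0).
$$
This holds for $u\in D(G^2)$ by Taylor's formula. Conversely, it forces $u\in D(G^2)$ by the spectral theorem and Fatou's lemma. ∎

### Consequences

**Eigenfunctions.** If $u\in D(G)$ and $Gu=\lambda u$, then $u\in D(G^2)$. Under the assumption of (ii), it follows that
$$
\Big\|S^tu-\Big(1+\Big(\frac{t^2}2-\frac{\gamma t^3}6\Big)\lambda\Big)u\Big\|=O(t^4),
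\qquad
\|S^tu-e^{\lambda t^2/2}u\|=O(t^3).
$$
This is [1, Corollary 4.13].

**The two points of [1, Remark 4.12].** That remark conjectures that the third-order estimate extends to every $u\in L^2(\nu)$. Part (i) disproves this. The remark also discards a fourth-order exponential reconstruction because it is not contractive for large $t$. By (9), the operator $e^{\tau(t)G}$ is accurate to fourth order, and it is a Markov operator for every $t\ge0$.

**A counterexample to the printed fourth-order estimate.** Take $Q=\mathbb R$, $\beta=1$ and $V(q)=q^2/2$. For smooth $g$,
$$
\|e^{q^2/4}g\|^2=\frac1{\sqrt{2\pi}}\int g^2\,dq,
\qquad
G(e^{q^2/4}g)=e^{q^2/4}\Big(g''+\frac12g-\frac{q^2}4g\Big).
$$
Let $u=e^{q^2/4}(1+q^2)^{-2}$. As $|q|\to\infty$,
$$
e^{-q^2/4}Gu\sim-\frac1{4q^2},\qquad e^{-q^2/4}G^2u\to\frac1{16}.
$$
So $u$ is smooth and lies in $D(G)\setminus D(G^2)$.

The coefficients of $L^ju$, as a polynomial in $p$, are $O(|q|^ju)$ at infinity. Hence $u\in D(L^3)$ by (F2), and $G_1u$, $G_2u$, $G_3u$ all exist. Thus $u$ belongs to both $\mathcal W_2$ and $\mathcal W_3$. By Proposition 3(ii), however, $\|S^tu-R^tu\|$ is not $O(t^4)$. So Theorem 4.6 with $K=3$ and Corollary 4.7 of [1] fail on $\mathbb R$ under their printed hypotheses.

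The case $K=0$ of Theorem 4.6 needs more than its printed hypothesis of continuity even on the torus. For $V=0$, Proposition 2 gives $S^t=e^{\tau(t)G}$. By the spectral theorem, $\|S^tu-u\|=O(t)$ then forces $u\in H^1$.
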